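\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{task}{Task}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Revelation Principle for Strategizing against Online Learners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimizer who faces online learners can profit by planning around their updates. In general games, computing a near-optimal plan against Multiplicative Weights (Hedge) is NP-hard. Efficient solutions are known for special structures, such as single-item auctions and linear contracts.

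We solve the problem for general Bayesian games, with any number of learners, hidden types and hidden actions, when the optimizer can exchange payoff-irrelevant messages with the learners. Under a non-degeneracy assumption, an outcome rule can be induced if and only if it gives each learner the same type-by-type payoffs as some rule that is incentive compatible for that learner. The induced rule itself need not be incentive compatible. The optimal reward is therefore the value of a linear program, and a polynomial-time strategy approaches it against all mean-based learners. If messages travel in only one direction, the problem is NP-hard again. Finally, with money and at least two learners, planning is unnecessary: one fixed auction, independent of the prior, the horizon and the learning rates, extracts nearly the full welfare from Hedge bidders.
\end{abstract}

\section{Introduction}

Bidders, contractors and recipients of advice often leave their decisions to no-regret algorithms. Whoever interacts with them repeatedly can then use today's play to shape tomorrow's responses. We call this party the \emph{optimizer} and the others \emph{learners}. For rational agents, the revelation principle describes everything the optimizer can achieve by linear inequalities \cite{Mye82}. We seek the corresponding description for learners:
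\begin{center}
\emph{Which outcomes can an optimizer induce from standard learning algorithms,\\ and when can she find the best one efficiently?}
\end{center}

The classical inequalities do not apply. By varying her auction over time, a seller can take the entire welfare from a buyer who runs Hedge \cite{BMSW18}, and from several i.i.d.\ buyers \cite{CWWZ23}. In a general bimatrix game, the optimizer faces a high-dimensional control problem \cite{DSS19}. Assos, Dagan and Rajaraman \cite{ADR25} proved that it is NP-hard to come within $cT$ of the optimal reward against Hedge over $T$ rounds. They asked whether some class of games broader than the known special cases admits an efficient optimizer.

We give such a class. It consists of all non-degenerate games, played with the communication that the revelation principle itself assumes: the learners send messages to the optimizer, she replies privately, and then everyone acts.

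\subsection{Our Contribution}

In each round the optimizer picks a \emph{mechanism}, which maps the learners' messages to her action and her replies. Formal definitions are in Section~\ref{sec:prelim}.

\begin{task}\label{task}
Given the tables of a Bayesian game, a horizon $T$ and the learning rate $\eta$ of Hedge, find mechanisms $x(1),\dots,x(T)$ whose total reward to the optimizer is close to the maximum.
\end{task}

A \emph{rule} maps type profiles to distributions over outcomes. It is \emph{$i$-compatible} if learner $i$ does best by reporting his type and obeying his recommendation, provided the others do so. Define
\[
\F=\left\{f:\ \begin{array}{l}\text{for each learner $i$, some $i$-compatible rule $g_i$ gives}\\ \text{every type of $i$ the same expected reward as $f$}\end{array}\right\},
\]
and let $V^\star$ be the optimizer's largest expected reward over $\F$.

Our non-degeneracy assumption is that the game has a \emph{test}: some rule, however unprofitable, under which honesty is strictly dominant, by a margin $\kappa>0$. In a bimatrix game this is the assumption of \cite{DSS19} that no action of the learner is weakly dominated. Write $\bar f$ for the rule realized on average over the $T$ rounds, and $N$ for the largest number of pure strategies available to a type.

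\begin{theorem}\label{thm:main}
Suppose the game has $n$ learners and a test with margin $\kappa\in(0,1]$.
\begin{enumerate}
\item[(a)] Against Hedge, for every communication protocol and every sequence of mechanisms, $\bar f$ is within distance $8\rho/\kappa^2$ of $\F$, where $\rho=\frac{\ln N}{\eta T}+\frac\eta2$.
\item[(b)] Let $f\in\F$, $\eps\in(0,1)$, $K=\lceil 13/(\kappa\eps)\rceil$ and $T\ge K^3$. Let each message consist of a type and a number in $[K]$, and let each reply be an action. There is a sequence of mechanisms that brings $\bar f$ within distance $\eps$ of $f$ against all $\gamma$-mean-based learners with $\gamma<\kappa/(40n^2K^2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:alg}
Fix $\alpha\in(0,1)$ and let $\eta=1/T^{1-\alpha}$. Suppose a test is given, and $T$ exceeds a suitable polynomial in the size of the game, $1/\kappa$ and $1/\eps$. Then an algorithm with runtime polynomial in $T$ finds mechanisms with reward at least $(V^\star-2\eps)T$. No optimizer earns more than $(V^\star+\eps)T$ under any protocol with $\ln N\le T^{\alpha/2}$.
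\end{corollary}

Thus incentive constraints still govern what the learners earn, but they place no further restriction on what the learners do. The efficient algorithm needs both directions of communication.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1)$ and let $\eta=1/T^{1-\alpha}$. Allow communication in only one of the two directions, over an alphabet of size at most $T^{\alpha/2}$. Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm for Task~\ref{task} comes within $cT$ of the optimum, for an absolute constant $c>0$. This holds for one learner with two actions, a given test of inverse-polynomial margin, and any sufficiently large polynomial horizon.
\end{theorem}

Like the earlier auctions that extract full welfare, the strategy in Theorem~\ref{thm:main} changes over time. One might expect learners to be safe once the seller is bound to fixed rules. This is true for one bidder, who converges to a best response. It fails for two.

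\begin{theorem}\label{thm:static}
Consider $n\ge2$ quasi-linear bidders with independent private valuations, drawn from finite sets of $[0,1]$-valued functions on a finite set of allocations. For every allocation rule $f$ and every $\eps\in(0,1)$, there is a single finite auction with the following properties.
\begin{enumerate}
\item[(a)] It does not depend on the prior, the horizon or the learning rates. No bidder is charged more than his reported value, and the auction pays rebates totalling at most $\eps$.
\item[(b)] Suppose it is repeated $T\to\infty$ times, and bidder $i$ runs Hedge from uniform weights with $\eta_i\to0$ and $\eta_iT\to\infty$. Then in an expected $1-\eps-o(1)$ fraction of the rounds, all bidders report truthfully, the allocation is given by $f$, and each bidder is charged his entire value.
\end{enumerate}
If $f$ maximizes welfare, the expected revenue is at least $((1-\eps)W-\eps)T-o(T)$, where $W$ is the optimal expected welfare.
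\end{theorem}

No sequence of auctions with voluntary participation earns more than $WT+o(T)$ from no-regret bidders, since each bidder can compare himself to abstaining. A constant strategy is therefore nearly optimal here. By contrast, every equilibrium of a single-item auction with voluntary participation earns at most Myerson's revenue \cite{Mye81}, which can be an arbitrarily small fraction of $W$.

Both constructions offer each report on many interchangeable \emph{channels}. The channel in use runs $f$, while the idle ones run a compatible rule with the same honest payoffs. Each channel is idle for most of its history, so honesty looks best on all of them. In Theorem~\ref{thm:main} the optimizer moves the learners between channels. In Theorem~\ref{thm:static} their own dynamics move them, and the main work is to prove that this motion never stalls and that the bidders synchronize.

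\subsection{Related work}

\paragraph{Hardness in General Games.}
Hardness was first shown against fictitious play \cite{ADD24} and then against Hedge \cite{ADR25}. Su and Vlatakis-Gkaragkounis \cite{SV26} extend it to mean-based learners and mixed strategies. Overman \cite{Ove26} proves hardness for rank-one games in continuous time. Zero-sum games are tractable \cite{ADD24}.

\paragraph{Auctions, Contracts and Persuasion.}
The closest works are those of Braverman et al.\ \cite{BMSW18} and Cai et al.\ \cite{CWWZ23}; see also \cite{DSS19b}. The idea of steering a buyer through many briefly used arms is theirs. Their auctions sell one item and vary with time. Theorem~\ref{thm:main} gives an exact characterization that needs no money, and Theorem~\ref{thm:static} removes the variation in time. Unlike our fixed auction, the auction of \cite{CWWZ23} is anonymous and monotone, and it works against all mean-based buyers. Guruganesh et al.\ \cite{GKS24} solve the case of linear contracts. Lin and Chen \cite{LC25} bound the principal's reward against a no-swap-regret agent without private information, and show by example that a mean-based agent can be exploited further. Learners designed to resist manipulation appear in \cite{BMSW18,MMSS22,KSS24,Zha26}.

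\paragraph{Implementation and Learning Dynamics.}
Our communication model is Myerson's \cite{Mye82}; see \cite{GHWX22} for its algorithmic theory with rational agents. Inserting a little of a strictly truthful rule is a device from virtual implementation \cite{AM92}. Banerjee, Chen and Sun \cite{BCS25} design fixed mechanisms in which learners converge to a desired equilibrium. Our fixed auction relies on cycling, which goes back to Shapley \cite{Sha64}. Kleinberg et al.\ \cite{KLPT11} showed that cycling can yield far more welfare than any equilibrium.

\section{Preliminaries}\label{sec:prelim}

The optimizer is player $0$ and the learners are $1,\dots,n$. A type profile $\theta\in\Theta_0\times\dots\times\Theta_n$ is drawn from a possibly correlated prior, in which every individual type has positive probability. An \emph{outcome} $(a,b)$ consists of an action $a\in\A$ of the optimizer and an action $b_i\in\B_i$ of each learner. Player $i$ receives $u_i(\theta,a,b)\in[-1,1]$. All sets are finite, and the prior and rewards are given as rational tables. Each learner has at least two types or at least two actions.

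A \emph{protocol} assigns to learner $i$ a finite set $M_i$ of messages and a finite set $S_i$ of signals. In round $t$, fresh types are drawn and every learner sends a message. The mechanism $x(t)$ maps $\theta_0$ and the messages to a distribution over $\A\times\prod_iS_i$. Each learner then sees his own signal and acts. A \emph{plan} is thus a pair $(m,d)$ with $m\in M_i$ and $d:S_i\to\B_i$, and $N$ is the largest number of plans of a learner. Longer conversations with the optimizer fit this format: the message is a strategy for the conversation, and the signal is its transcript.

In every round, each type of each learner chooses a distribution over plans. The \emph{reward} of a plan is its expected reward, given that type, against $x(t)$ and the other learners' distributions. Its \emph{score} is the sum of its rewards in earlier rounds. With one learner and singleton type, message and signal sets, this is the bimatrix model of \cite{ADR25}.

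\begin{definition}[Learners]
\emph{Hedge} with rate $\eta$ plays each plan with probability proportional to $\exp(\eta\cdot\text{score})$. A learner is \emph{$\gamma$-mean-based} if each of his types always puts total probability at most $\gamma$ on the plans whose score trails the best by more than $\gamma T$.
\end{definition}

The second notion is that of \cite{BMSW18}, up to a factor $N$ in $\gamma$. For $\eta\le1$, Hedge satisfies it with $\gamma=\ln(NT)/(\eta T)$.

A \emph{rule} $f$ assigns a distribution $f(\theta)$ over outcomes to every profile $\theta$. The \emph{distance} between rules is the maximum over $\theta$ of the total variation distance. The rule $\bar f$ assigns to $\theta$ the law of the outcome in a uniformly random round, when the types are $\theta$.

To \emph{run} $f$, the optimizer collects reports, draws $(a,b)$ from $f$ at the reported profile, plays $a$ and recommends $b_i$ to learner $i$. A \emph{response} of type $\theta_i$ is a pair $\sigma=(\theta_i',d)$ of a report and a map $d:\B_i\to\B_i$. The \emph{honest} response is $(\theta_i,\mathrm{id})$. Let $U_{i,\theta_i}(f;\sigma)$ be the expected reward of $\sigma$, given $\theta_i$, when the others are honest. We omit $\sigma$ when it is honest. Thus $g$ is $i$-compatible if $U_{i,\theta_i}(g;\sigma)\le U_{i,\theta_i}(g)$ for all $\theta_i$ and $\sigma$. A rule $f$ lies in $\F$ if there are $i$-compatible rules $g_i$ with
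\begin{equation}\label{eq:equiv}
U_{i,\theta_i}(f)=U_{i,\theta_i}(g_i)\qquad\text{for all }i,\theta_i.
\end{equation}

\subsection{The basic tool: tests}

\begin{definition}[Test]
A rule $h$ is a \emph{test with margin $\kappa$} if, when it is run, the honest response earns every type of every learner at least $\kappa$ more than any other response, whatever responses the types of the other learners use.
\end{definition}

Section~\ref{sec:cases} gives examples. A test also lets the optimizer penalize a learner without using money. Define the rule $h^i$ by replacing the report of learner $i$ with a uniformly random type, drawing an outcome from $h$, and overwriting $b_i$ with a fixed action. Honest play under $h^i$ amounts to a random response under $h$. That response is dishonest with probability at least $1/2$, so
\begin{equation}\label{eq:D}
D_{i,\theta_i}:=U_{i,\theta_i}(h)-U_{i,\theta_i}(h^i)\ge\kappa/2.
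\end{equation}

\section{Optimizing with two-way communication}

We describe the strategy for Theorem~\ref{thm:main}(b), and then prove both parts of the theorem.

\subsection{Structure of the strategy}

Fix $f\in\F$ and rules $g_i$ satisfying \eqref{eq:equiv}. A message consists of a channel $c_i\in[K]$ and a report, so a plan is a pair $(c,\sigma)$ of a channel and a response. Set
\[
\ell=\left\lfloor\frac{T}{K^2+11K/\kappa}\right\rfloor,\qquad L=K\ell.
\]
The optimizer starts with $\lceil 8L/\kappa\rceil$ \emph{training} rounds, in which she runs $h$ and ignores the channels. She then plays epochs $k=1,\dots,K$, each with three parts.
\begin{enumerate}
\item \textbf{Attract} ($\ell$ rounds). Pick a uniformly random learner $j$. Run $h$ if $c_j=k$, and $h^j$ otherwise.
\item \textbf{Collect} ($L$ rounds). Run $f$ if all learners use channel $k$. Run $g_j$ if $j$ is the only learner who does not. Otherwise run $h$.
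\item \textbf{Release} ($\ell$ rounds). Pick a uniformly random learner $j$. Run $h^j$ if $c_j=k$, and $h$ otherwise.
\end{enumerate}
This takes at most $9L/\kappa+KL+2L\le L(K+11/\kappa)\le T$ rounds. She runs $h$ in any rounds that remain.

\subsection{Proof of Theorem~\ref{thm:main}}

Call a plan \emph{good} in an attract or release round if its response is honest. In a collect round of epoch $k$, only the honest plan on channel $k$ is good.

\begin{lemma}\label{lem:good}
Under the assumptions of Theorem~\ref{thm:main}(b), in every round of every epoch, each type of each learner puts probability at least $1-\gamma$ on good plans.
\end{lemma}

\begin{proof}
Since $K\ge13/\kappa$ and $T\ge K^3$, we have $\ell\ge T/(4K^2)$. Hence
\begin{equation}\label{eq:slack}
5n\gamma T<\kappa\ell/(2n).
\end{equation}
We use induction on the round. Fix a type $\theta_i$. Define its \emph{ideal} scores by conditioning the other learners' distributions on good plans in all earlier rounds after training. By the induction hypothesis, this changes each reward by at most $2n\gamma$. It therefore changes each difference of scores by at most $4n\gamma T$. By \eqref{eq:slack}, it suffices to show that every plan that is not good trails some plan by at least $\kappa\ell/(2n)$ in ideal score.

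Consider a dishonest plan on channel $c$. After training it trails the honest plan on $c$ by at least $8L$. It recovers at most $2$ in each of the $2L$ attract and release rounds, and in each of the $L$ collect rounds of epoch $c$. In all other collect rounds it faces $g_i$ and recovers nothing. So it always trails by at least $2L\ge\kappa\ell/(2n)$.

Now compare the honest plans. They earn equal rewards in training, and also in collect rounds, by \eqref{eq:equiv}. In an attract round of epoch $k$, channel $k$ gains exactly $D_{i,\theta_i}/n$ on every other channel, because $c_i$ matters only when $j=i$. A release round undoes this gain exactly. All honest plans are thus tied when an epoch begins. By \eqref{eq:D}, channel $k$ leads by at least $\kappa\ell/(2n)$ throughout the collect rounds of epoch $k$.
\end{proof}

For the converse, we build $g_i$ from the plans that are best for learner $i$ in hindsight. Hedge earns almost as much as these plans and never more, so \eqref{eq:equiv} holds approximately. The test then lets us make it exact. The next two lemmas are proved in Appendix~\ref{app:converse}.

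\begin{lemma}\label{lem:hindsight}
Against Hedge, for each $i$ there is an $i$-compatible rule $g_i$ such that $0\le U_{i,\theta_i}(g_i)-U_{i,\theta_i}(\bar f)\le\rho$ for all $\theta_i$.
\end{lemma}

\begin{lemma}\label{lem:repair}
Any rule $\bar f$ satisfying the conclusion of Lemma~\ref{lem:hindsight} is within distance $8\rho/\kappa^2$ of $\F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemmas~\ref{lem:hindsight} and~\ref{lem:repair}. For part (b), the number of collect rounds is
\[
K^2\ell\ge T\Big(1-\frac{11}{\kappa K}\Big)-K^2\ge T\Big(1-\frac{12}{\kappa K}\Big).
\]
In each of them, Lemma~\ref{lem:good} puts the law of the outcome at every $\theta$ within $n\gamma\le1/(\kappa K)$ of $f(\theta)$. So $\bar f$ is within $13/(\kappa K)\le\eps$ of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Suppose $g$ is run, the others are honest, and type $\theta_i$ reports $\theta_i'$. Let $w_g(\theta_i,\theta_i',b,b')$ be the contribution to his expected reward from the event that he is recommended $b$, if he then plays $b'$. This quantity is linear in $g$, and $g$ is $i$-compatible exactly when
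\[
U_{i,\theta_i}(g)\ge\sum_{b\in\B_i}\max_{b'\in\B_i}w_g(\theta_i,\theta_i',b,b')\qquad\text{for all }\theta_i,\theta_i'.
\]
Introduce one variable for each maximum and add \eqref{eq:equiv}. This gives a linear program of polynomial size for $V^\star$ and for optimal rules $f,g_1,\dots,g_n$. Together with $h$, these rules describe all the mechanisms in the strategy.

Learner $i$ has $K|\Theta_i||\B_i|^{|\B_i|}$ plans in our protocol, so $\ln N$ is polynomial. Hedge therefore meets the condition on $\gamma$ at a polynomial horizon. For the upper bound, $\ln N\le T^{\alpha/2}$ gives $\rho\le T^{-\alpha/2}+T^{\alpha-1}$, which is at most $\eps\kappa^2/16$ at a polynomial horizon. Both claims follow because the rewards of two rules differ by at most twice their distance.
\end{proof}

\subsection{A comment on special cases}\label{sec:cases}

\paragraph{Bimatrix games.}
Suppose no action of the learner is weakly dominated by a mixture of the others. By the minimax theorem, each $b$ is then the unique best response to some mixed action $x_b$. Recommending a uniform $b$ and playing $x_b$ is a test. The learner's rewards under compatible rules fill the interval from $\min_x\max_bu_1(x,b)$ to $\max_{a,b}u_1(a,b)$. Hence $\F$ consists of \emph{all} distributions over outcomes that give him at least his minmax value. In contract design with nonnegative payments and costs, a zero contract and a costless action, this value is $0$. The principal then obtains the first-best surplus.

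\paragraph{Persuasion.}
Here $\theta_0$ is the state, and the receiver has one type. Suppose each action is the unique best response to some belief. To obtain a test, induce each of these beliefs with small probability and recommend its action; on the remaining event, recommend a best response. The receiver's rewards under compatible rules range from his value with no information to his value with full information. So the sender can induce every rule that leaves him at least his no-information value.

\paragraph{Social choice without money.}
Suppose the learners have private values and no actions to choose. View each type as a non-constant utility vector on $\A$, centered and scaled to unit length, and suppose these vectors are distinct for each learner. Pick a random learner, and draw $a$ from the uniform distribution plus a small multiple of his reported vector. This is a test by the Cauchy--Schwarz inequality. Theorem~\ref{thm:main} thus applies with any number of learners and any prior.

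\section{Lower bound with one-way communication}

We reduce from independent set, as was done for Bayesian Stackelberg games in \cite{LCM09} and for mean-based learners in \cite{SV26}. There are constants $0<c_0<c_1$ for which it is NP-hard to tell whether a graph on $q$ vertices has independence number at least $c_1q$ or at most $c_0q$ \cite{ALMSS98,DS05}.

\subsection{Structure of the reduction}

The learner's type is a uniform vertex $v\in[q]$, and his action is $b\in\{0,1\}$. The optimizer has one type. She plays a pair $(w,z)\in([q]\cup\{\bot\})\times[q]$ and receives the reward $b$. With $\nu=1/(32q)$, the learner receives
\[
\nu\,\mathbf 1[z=v]+\begin{cases}\nu\,\mathbf 1[w=v]&\text{if }b=1,\\ \frac{\nu}{2q}+\frac12\mathbf 1[w\text{ is adjacent to }v]&\text{if }b=0.\end{cases}
\]
The game has the following test. On report $v'$, set $z=v'$. With probability $\nu$ play $w=v'$ and recommend $1$; otherwise play $w=\bot$ and recommend $0$. Any response with a false report loses at least $\nu/2$. Disobeying after a true report loses at least $\nu^2/2$.

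\subsection{Proof of Theorem~\ref{thm:hard}}

Let $\Delta=\nu/(4q)$. Given a finite set $X$ of mixed actions of the optimizer, call $v$ \emph{active} if some pair $(x,1)$ with $x\in X$ is within $\Delta$ of the best reward of $v$ over $X\times\{0,1\}$.

The active vertices form an independent set. Indeed, suppose $(x,1)$ makes $v$ active. Comparing it with $(x,0)$ shows that $x$ plays $w=v$ with probability at least $1/(4q)$. Every neighbor of $v$ then gets at least $1/(8q)=4\nu$ from $(x,0)$, while action $1$ never gives more than $2\nu$.

Suppose first that there are messages but no signals. After $t$ rounds, let $X$ contain, for each message, the optimizer's average action in reply to it. An inactive type next plays $1$ with probability at most $|M_1|e^{-\eta\Delta t}$. Inactive types thus contribute $O(|M_1|/(\eta\Delta))$ to the total reward.

Suppose next that there are signals but no messages. Signals are then independent of the type, and Hedge factorizes over signals. For a signal $s$, let $p_s$ be its total probability in earlier rounds. Let $X$ consist of the optimizer's average past action conditional on $s$, chosen arbitrarily if $p_s=0$. On seeing $s$, an inactive type plays $1$ with probability at most $e^{-\eta\Delta p_s}$. As $p_s$ grows by at most $1$ per round, comparison with an integral bounds the contribution of inactive types by $O(|S_1|/(\eta\Delta))$.

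For $T\ge q^{6/\alpha}$, both error terms are $O(q^2T^{1-\alpha/2})=o(T)$. So from any sequence of mechanisms with reward $rT$ we can compute an independent set of size $(r-o(1))q$, by taking the largest active set.

Conversely, let $I$ be a maximum independent set. The optimizer can ignore communication, fix $z$, and draw $w$ uniformly from $I$. Every type in $I$ then prefers action $1$ by at least $2\Delta$ per round, so she earns $|I|T/q-o(T)$. An algorithm with error $cT$, where $c=(c_1-c_0)/2$, would therefore decide the gap problem. \qed

\section{Optimizing against Hedge: removing the dependence on time}

Let $\A$ be the set of allocations, including an empty allocation that is worth $0$ to all. Bidder $i$ has a finite set $\Theta_i$ of at least two valuations $v:\A\to[0,1]$. We include the zero valuation, possibly with probability zero, so that a bidder can abstain by reporting it. Put
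\[
q=\max_i|\Theta_i|,\qquad \kappa=\min_i\min_{v\ne v'\in\Theta_i}\frac1{2|\A|}\sum_{a\in\A}(v(a)-v'(a))^2,\qquad\lambda=\frac{\eps\kappa}n .
\]
Each valuation of each bidder runs Hedge over messages and is updated in every round. The proof covers two kinds of feedback. Rewards may be computed against the other bidders' distributions, as in Section~\ref{sec:prelim}, or against their realized messages, as in \cite{CWWZ23}. In both cases they are averaged over the auction's coins.

\subsection{Structure of the auction}

Choose $\beta,\xi,\delta,1/K$, in this order, to be sufficiently small constant multiples of $\lambda$, $\beta$, $\xi\lambda/q$ and $\delta$, respectively. Round $K$ up to an even integer. We may assume $\delta\le\beta^2$. The constants in $O(\cdot)$ below are absolute and do not depend on these choices.

The channels are $K$ equally spaced points on the unit circle in $\mathbb R^2$, one of which is $e=(1,0)$. A message is a channel $c$ together with a reported valuation. It is offered in $\lceil K\exp(2+2\ip ce)\rceil$ identical copies, which tilts the initial play of Hedge toward $e$. The number of messages is polynomial in $q$ and $1/\lambda$.

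Let $R$ be the rotation by the angle $\varphi=1/10$. The \emph{partner} $i'$ of bidder $i$ is bidder $2$ if $i=1$, and bidder $1$ otherwise. On messages $(c_i,v_i')$, the auction proceeds as follows.
\begin{enumerate}
\item \textbf{Sale} (probability $1-\eps$). If all channels are within distance $\delta$ of each other, choose $a=f(v_1',\dots,v_n')$ and charge each bidder $v_i'(a)$. Otherwise choose the empty allocation.
\item \textbf{Test} (probability $\eps$). Draw a bidder $j$, an allocation $a$ and a price in $[0,1]$ uniformly. If $v_j'(a)$ exceeds the price, choose $a$ and charge $j$ that price. Otherwise choose the empty allocation.
\item \textbf{Rebate} (always). Pay bidder $i$ the amount $\lambda(1+\ip{c_i}{Rc_{i'}})$.
\end{enumerate}
The rebates total at most $2n\lambda\le\eps$, and Theorem~\ref{thm:static}(a) follows. They reward each bidder for being slightly ahead of his partner on the circle.

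\subsection{Proof of Theorem~\ref{thm:static}}

Number the rounds from $0$, and let $\tau_i=2/(\eta_i\lambda)$ and $t_i=t+\tau_i$. By assumption, $\tau_i\to\infty$ and $\tau_i=o(T)$. Let $Q_i(t)$ be the law of the channel of bidder $i$ in round $t$, given the past, and let $\mu_i(t)$ be its mean. Define
\[
Y_i(t)=\tau_ie+\sum_{s<t}R\mu_{i'}(s),\qquad H_i(c,t)=\sum_{s<t}Q_{i'}(s)\{c':|c'-c|\le\delta\}.
\]
The vector $Y_i$ records the rebates, and $H_i$ counts how often the partner has been near $c$.

Define $\widehat Y_i$ and $\widehat H_i$ in the same way from the feedback. They equal $Y_i$ and $H_i$ under expected feedback, and they use the partner's realized channels otherwise. By Azuma's inequality, a deviation larger than $t_i/K$ at time $t$ has probability at most $4\exp(-\Omega(t_i/K^2))$. By a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:noise}
|\widehat Y_i(t)-Y_i(t)|\le t_i/K\quad\text{and}\quad|\widehat H_i(c,t)-H_i(c,t)|\le t_i/K\qquad\text{for all }i,c,t.
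\end{equation}

For $z\in\mathbb R^2$, let $P_z$ be the distribution on channels with $P_z(c)\propto\exp\ip cz$. Put $z_i(t)=2\widehat Y_i(t)/\tau_i$. Counting copies, a bidder with valuation $v$ plays $(c,v')$ with probability proportional to
\begin{equation}\label{eq:weights}
(1+O(1/K))\,P_{z_i(t)}(c)\,\exp\big(\eta_i[\Gamma(v')+G(c,v')]\big).
\end{equation}
The first factor comes from rounding and depends only on $c$. The term $\Gamma$ is the score from tests, shifted so that $\Gamma(v)=0$, and $G$ is the score from sales.

When a bidder is tested on $a$, a false report costs him $(v(a)-v'(a))^2/2$ in expectation. A truthful bidder gains nothing from a sale, and a sale requires his partner to be nearby. Therefore
\begin{equation}\label{eq:scores}
\Gamma(v')\le-\lambda t\ \text{ for }v'\ne v,\qquad G(c,v)=0,\qquad|G(c,v')|\le\widehat H_i(c,t).
\end{equation}

The next three lemmas are proved in Appendix~\ref{app:static}. The first says that a bidder follows the rebates as long as his partner has not lingered near any channel.

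\begin{lemma}\label{lem:follow}
Suppose $|z_i(t)|\ge1$ and $\widehat H_i(c,t)\le\lambda t_i/2$ for all $c$. Then in round $t$, whatever his valuation, bidder $i$ misreports with probability at most $q\exp(1-t/\tau_i)$. The law of his channel is within total variation distance $\xi$ of $P_{z_i(t)}$.
\end{lemma}

Conversely, as long as bidders $1$ and $2$ follow the rebates, they chase each other around the circle and neither lingers. An induction combines the two implications, for any ratio of learning rates.

\begin{lemma}\label{lem:turn}
On the event \eqref{eq:noise}, for $i\in\{1,2\}$ and all $c,t$, we have $|Y_i(t)|\ge\tau_i+t/4$ and $\widehat H_i(c,t)\le\lambda t_i/4$.
\end{lemma}

Finally, the difference between $Y_1$ and $Y_2$ becomes small relative to their lengths, so the sale takes place.

\begin{lemma}\label{lem:sync}
On the event \eqref{eq:noise}, consider the probability, given the past and the current valuations, that in round $t$ all reports are true and all channels are within $\delta$ of each other. It tends to $1$ uniformly as $t/\max_i\tau_i\to\infty$.
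\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Since $\max_i\tau_i=o(T)$, Lemma~\ref{lem:sync} applies to all but $o(T)$ rounds. In each of them, for every profile $v$, the auction chooses $f(v)$ and charges $\sum_iv_i(f(v))$ with probability $1-\eps-o(1)$. All other charges are nonnegative, and the rebates cost at most $\eps$ per round.
\end{proof}

\section{Conclusion and future questions}

With two-way communication and a test, the outcomes that can be induced from Hedge form a polytope with a short description. Optimizing against Hedge then reduces to linear programming. Several questions remain. What replaces $\F$ in games that have no test? Our runtime is polynomial in the explicit tables; can succinct games with many learners be handled? Which rules can a fixed mechanism induce without money? Finally, Theorem~\ref{thm:static} cannot hold for all mean-based learners, since bidders who repeat an equilibrium of the auction never play a trailing message. Does it hold for other regularizers, or for projected gradient ascent?

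\appendix

\section{Limits on optimizing with communication}\label{app:converse}

\subsection{Proof of Lemma~\ref{lem:hindsight}}

We first recall why the regret of Hedge lies in $[0,\rho T]$; for its nonnegativity see also \cite{GM16}. Let $\Phi=\eta^{-1}\ln\sum\exp(\eta\cdot\text{score})$, where the sum is over plans. By Jensen's inequality and Hoeffding's lemma, the increase of $\Phi$ in a round exceeds the reward of Hedge by an amount in $[0,\eta/2]$. The total increase of $\Phi$ falls short of the best final score by an amount in $[0,\ln N/\eta]$. Adding these two facts gives the claim.

For each type $\theta_i$, let $(m_{\theta_i},d_{\theta_i})$ be a plan with the best final score. Define $g_i(\theta)$ as the law of the outcome in a uniformly random round, when the types are $\theta$, learner $i$ uses this plan, and the others use their actual distributions.

Against $g_i$, the response $(\theta_i',d)$ earns type $\theta_i$ exactly $1/T$ times his final score for the plan $(m_{\theta_i'},d\circ d_{\theta_i'})$. The honest response maximizes this, so $g_i$ is $i$-compatible. Moreover, $U_{i,\theta_i}(g_i)-U_{i,\theta_i}(\bar f)$ is the regret of type $\theta_i$ divided by $T$. \qed

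\subsection{Proof of Lemma~\ref{lem:repair}}

Let $s=8\rho/\kappa^2$. Since $h\in\F$, we may assume $s<1$. Define
\[
p_{i,\theta_i}=\frac{(1-s)\big(U_{i,\theta_i}(g_i)-U_{i,\theta_i}(\bar f)\big)}{sD_{i,\theta_i}},\qquad \tilde h_i(\theta)=(1-p_{i,\theta_i})h(\theta)+p_{i,\theta_i}h^i(\theta).
\]
By \eqref{eq:D}, $0\le p_{i,\theta_i}\le2\rho/(s\kappa)=\kappa/4$. Passing from $h$ to $\tilde h_i$ thus changes the reward of any response by at most $\kappa/2$, so $\tilde h_i$ is $i$-compatible. The mixture $(1-s)g_i+s\tilde h_i$ is then $i$-compatible as well. It gives type $\theta_i$ the reward
\[
(1-s)U_{i,\theta_i}(g_i)+sU_{i,\theta_i}(h)-sp_{i,\theta_i}D_{i,\theta_i}=U_{i,\theta_i}\big((1-s)\bar f+sh\big).
\]
Hence $(1-s)\bar f+sh\in\F$, and this rule is within distance $s$ of $\bar f$. \qed

\section{Analysis of the fixed auction}\label{app:static}

We begin with two properties of $P_z$.

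\begin{lemma}\label{lem:circle}
Let $|z|\ge1$.
\begin{enumerate}
\item[(a)] The mean of $P_z$ has length at least $0.32$ and makes an angle of at most $\pi/K$ with $z$.
\item[(b)] The channels within distance $\delta$ of a channel $c$ have total mass $O(\delta|z|)$. If the angle between $c$ and $z$ is at least $2\beta$, they have total mass $O(\delta/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take any axis of symmetry of the channels. In each mirror pair, the point on the side of $z$ has at least as much mass as the other. The mean therefore lies weakly on that side. The axes are $\pi/K$ apart, which gives the bound on the angle.

The component of the mean along $z$ increases with $|z|$, because its derivative is a variance. At $|z|=1$, pairing $c$ with $-c$ shows that it equals
\[
\frac{\sum_c\ip cz\sinh\ip cz}{\sum_c\cosh\ip cz}\ge\frac{\sum_c\ip cz^2}{K\cosh1}=\frac1{2\cosh1}>0.32.
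\]

(b) There are $O(\delta K)$ channels within $\delta$ of $c$. Every channel has mass $O(|z|/K)$. This is trivial if $|z|\ge K/10$. Otherwise, $\Omega(K/|z|)$ channels lie within angle $1/|z|$ of $z$, and their masses are within a constant factor of the largest.

For the second claim, the channels near $c$ make an angle of at least $\beta$ with $z$. Each is no more likely than any of the $\Omega(\beta K)$ channels within angle $\beta$ of $z$, so it has mass $O(1/(\beta K))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:follow}}

Write $r=t/\tau_i$ and $z=z_i(t)$. Then $\eta_i\lambda t=2r$ and $\eta_i\widehat H_i(c,t)\le r+1$. Also $|z|\le2(1+r)$, since $|\widehat Y_i(t)|\le t_i$. By \eqref{eq:weights} and \eqref{eq:scores}, a false report on any channel has at most $\exp(1-r)$ times the weight of the true report on that channel. This proves the first claim.

The law of the channel is proportional to $(1+O(1/K))P_z(c)w(c)$, where
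\[
w(c)=\sum_{v'}\exp\big(\eta_i[\Gamma(v')+G(c,v')]\big).
\]
Let $w_0=\sum_{v'}\exp(\eta_i\Gamma(v'))\ge1$. By \eqref{eq:scores} and the inequality $|\exp(y)-1|\le|y|\exp|y|$,
\[
|w(c)-w_0|\le q\exp(1-r)\,\eta_i\widehat H_i(c,t).
\]
Apply Lemma~\ref{lem:circle}(b) around the partner's channel in each past round. This gives $\mathbb E_{c\sim P_z}\widehat H_i(c,t)=O(\delta|z|t)$. Therefore
\[
\mathbb E_{c\sim P_z}|w(c)/w_0-1|=O(q\delta/\lambda)\cdot r(1+r)\exp(-r)=O(q\delta/\lambda).
\]
After normalization, the distance from $P_z$ is $O(q\delta/\lambda+1/K)$. This is at most $\xi$ by the choice of $\delta$ and $K$. \qed

\subsection{Proof of Lemma~\ref{lem:turn}}

Throughout, $i\in\{1,2\}$ and $j=i'$. Let $\omega_i(t)\in\mathbb R$ be the angle of $Y_i(t)$, followed continuously from $\omega_i(0)=0$. Let $t_*=\max(t_1,t_2)$, and let $\zeta=C\xi$ for a large absolute constant $C$. Define
\[
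\ell_i(t)=\varphi+\omega_j(t)-\omega_i(t)+\zeta,\qquad\text{so that}\quad\ell_1+\ell_2=2\varphi+2\zeta.
\]
We prove by induction on $t$ that, for both values of $i$,
\begin{equation}\label{eq:inv}
|Y_i(t)|\ge\tau_i+\frac t4,\qquad\ell_i(t)\ge\frac{t_i}{200\,t_*},\qquad\max_c\widehat H_i(c,t)\le\frac{\lambda t_i}4.
\end{equation}
These inequalities hold at $t=0$. Assume that they hold up to time $t$.

\paragraph{The length.}
By \eqref{eq:noise} and \eqref{eq:inv}, $|z_j|\ge1$ and the angle between $z_j$ and $Y_j$ is $O(1/K)$. Lemmas~\ref{lem:follow} and~\ref{lem:circle}(a) show that $\mu_j$ has length in $[0.3,1]$ and angle within $\zeta$ of $\omega_j$. So the increment $R\mu_j$ of $Y_i$ makes a signed angle
\[
\psi_i\in[\ell_i-2\zeta,\ \ell_i]
\]
with $Y_i$. Since $\ell_1,\ell_2\ge0$, we have $|\psi_i|\le1/4$. Thus $|Y_i|$ grows by at least $0.3\cos(1/4)>1/4$, which proves the first inequality at time $t+1$.

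Since $t_i/4\le|Y_i|\le t_i$ and $t_i$ is large, we also get
\begin{equation}\label{eq:angle}
\omega_i(t+1)-\omega_i(t)=\arctan\frac{|\mu_j|\sin\psi_i}{|Y_i|+|\mu_j|\cos\psi_i}=\frac{k_i\psi_i}{t_i}\quad\text{for some }k_i\in[1/4,4].
\end{equation}
The same facts hold in all earlier rounds.

\paragraph{The angle.}
If $\ell_i(t)\ge\varphi/2$, then \eqref{eq:angle} changes $\ell_i$ by $o(1)$, so it stays above $1/200$. Otherwise $\psi_j\ge\ell_j-2\zeta=2\varphi-\ell_i\ge\varphi$. Then \eqref{eq:angle} gives
\[
\ell_i(t+1)\ge\ell_i(t)\Big(1-\frac4{t_i}\Big)+\frac{\varphi}{4t_*}\ge\frac{t_i-4+5}{200\,t_*}\ge\frac{t_i+1}{200(t_*+1)}.
\]

\paragraph{The visits.}
Fix $c$. We bound the contributions of the rounds $s\le t$ to $H_i(c,t+1)$, writing $s_j$ and $s_*$ for the analogues of $t_j$ and $t_*$. Replacing $Q_j(s)$ by $P_{z_j(s)}$ costs at most $\xi\le\beta$ per round. By Lemma~\ref{lem:circle}(b), three kinds of rounds contribute little.
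\begin{itemize}
\item The rounds $s\le\beta\tau_i$ contribute $O(\beta t_i)$ in total.
\item A round $s\le\tau_j$ has $|z_j(s)|\le4$, so it contributes $O(\delta)$.
\item A round in which the angle between $Y_j(s)$ and $c$ is at least $3\beta$ contributes $O(\delta/\beta)=O(\beta)$.
\end{itemize}
It remains to count the rounds $s>\max(\tau_j,\beta\tau_i)$ in which that angle is below $3\beta$. For every $s>\beta\tau_i$ we have $s_j/s_*\ge\beta/2$. Our choice of $\xi$ ensures $\zeta\le\beta/1600$, so \eqref{eq:inv} gives $\psi_j(s)\ge s_j/(400s_*)$. By \eqref{eq:angle}, $\omega_j$ then increases by at least $1/(1600s_*)$ in each round.

Split the rounds $s>\max(\tau_j,\beta\tau_i)$ into blocks on which $s_*\in[B,2B)$, where $B$ is a power of two. By \eqref{eq:angle}, the angle of whichever of the two bidders has the larger $\tau$ changes by at most $1/B$ per round in a block. Also $|\omega_1-\omega_2|\le\varphi+\zeta$. So $\omega_j$ stays in an interval of length $2$ during the block, and passes the direction of $c$ at most once. It is therefore within $3\beta$ of that direction for $O(\beta B+1)=O(\beta B)$ rounds.

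Summing over blocks gives $O(\beta t_*)$ rounds. If there are any such rounds, then $t>\tau_j$ and so $t_*\le2t_i$. Altogether $H_i(c,t+1)=O(\beta t_i)$. By \eqref{eq:noise} and the choice of $\beta$, this gives $\widehat H_i(c,t+1)\le\lambda(t_i+1)/4$. \qed

\subsection{Proof of Lemma~\ref{lem:sync}}

Let $\tau=\max_i\tau_i$. For $i\ge3$ we have $\widehat H_i=\widehat H_2$ and $Y_i-Y_2=(\tau_i-\tau_2)e$. So by Lemma~\ref{lem:turn}, the hypotheses of Lemma~\ref{lem:follow} hold for every bidder once $t/\tau$ is large. Moreover, $|Y_i|\ge t/5$ for such $t$, and $|z_i|\to\infty$ as $t/\tau\to\infty$.

By Lemma~\ref{lem:follow} and \eqref{eq:weights}, with probability tending to $1$, bidder $i$ reports truthfully and uses a channel within angle $2\pi/K$ of $z_i$. By \eqref{eq:noise}, that channel is within $O(1/K)$ of $E_i=Y_i/|Y_i|$. It remains to show that the vectors $E_i$ are close together.

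By the above, there is a constant $\Lambda\ge1$, depending only on the auction, such that $|\mu_i-E_i|=O(1/K)$ from round $T_0=\lceil\Lambda\tau\rceil$ on. Let $Z=Y_1-Y_2$ and $w=E_1-E_2$. For $t\ge T_0$,
\[
Z(t+1)=Z(t)-Rw(t)+O(1/K).
\]
We have $\ip Zw=(|Y_1|+|Y_2|)(1-\ip{E_1}{E_2})\ge0$, and hence $\ip Z{Rw}\ge-\varphi|Z||w|$. Projection onto the disc of radius $t/4$ is $1$-Lipschitz, so $|w|\le4|Z|/t$. For $t\ge80$, it follows that
\[
|Z-Rw|^2\le|Z|^2\Big(1+\frac{0.8}t+\frac{16}{t^2}\Big)\le|Z|^2\Big(1+\frac1{2t}\Big)^2.
\]
Thus $|Z(t+1)|\le(1+\frac1{2t})|Z(t)|+C'/K$ for an absolute constant $C'$. The quantity $d(t)=|Z(t)|-2C't/K$ then satisfies $d(t+1)\le(1+\frac1{2t})d(t)$. Since $|Z(T_0)|\le4T_0$, we obtain
\[
|Z(t)|=O\big(t/K+\sqrt{T_0t}\big).
\]
Together with $|Y_i-Y_2|\le\tau$ for $i\ge3$, this puts all the $E_i$ within $O(1/K+\sqrt{T_0/t})$ of each other. By the choice of $K$, the channels are within $\delta$ of each other with probability tending to $1$ as $t/\tau\to\infty$. \qed

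\end{document}
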